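\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, lmodern, indentfirst, enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Complete reducibility over nonperfect fields:\\ a short proof of a theorem of Uchiyama}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a separably closed nonperfect field of characteristic $2$, and let $G$ be a simple $k$-group of type $E_6$ or $G_2$. Uchiyama proved that $G$ has a nonabelian $k$-subgroup which is $G$-completely reducible over $k$ but not over $\bar k$. We give a one-page proof that treats the two types at once. Apart from textbook structure theory, it uses one identity between $2\times 2$ matrices and the fact that $z\mapsto a/z$ fixes no $k$-point of the projective line when $a\notin k^2$. The same argument yields connected examples in every simple type other than $A_1$ and $A_2$.
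\end{abstract}

\section{Introduction}
Let $k$ be a field with algebraic closure $\bar k$ and separable closure $k_s$, and let $G/k$ be a connected reductive group. As in~\cite{Borel}, algebraic groups are identified with their $\bar k$-points, and a $k$-subgroup is a closed subgroup defined over $k$. The following notion is due to Serre~\cite{Serre}.

\begin{defn}
Let $H$ be a closed subgroup of $G$. One calls $H$ \emph{$G$-completely reducible over $k$} (\emph{$G$-cr over $k$}) if every $k$-parabolic subgroup containing $H$ has a $k$-Levi subgroup containing $H$. This is automatic if the only $k$-parabolic subgroup containing $H$ is $G$, in which case $H$ is \emph{$G$-irreducible over $k$} (\emph{$G$-ir over $k$}). When no field is named, the field is $\bar k$.
\end{defn}

Separable extensions of $k$ have no effect on this property~\cite[Thm.~1.1]{BMR-sep}, but inseparable ones do. Our purpose is to give a simple proof of the main result of~\cite{U1}.

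\begin{thm}[{Uchiyama~\cite[Thm.~1.2]{U1}}]\label{main}
Suppose that $k=k_s$ is nonperfect of characteristic $2$ and that $G/k$ is simple of type $E_6$ or $G_2$. Then some nonabelian $k$-subgroup $H$ of $G$ is $G$-cr over $k$ without being $G$-cr.
\end{thm}

Abelian subgroups with this behaviour are well known. One is McNinch's example, the multiplicative group of a purely inseparable extension of $k$ in its regular representation~\cite[Ex.~5.11]{BMR}; see also~\cite[Sec.~3]{BLU}. Another is generated by the involution
\begin{equation}\label{involution}
z\mapsto a/z,\qquad a\in k\setminus k^2,
\end{equation}
of $PGL_2$ in characteristic $2$. This is the basic case of the anisotropic unipotent elements of Tits; see~\cite[Sec.~3.2]{U1}. Its only fixed point on $\mathbb{P}^1$ is $\sqrt a$, so it lies in a Borel subgroup but in no $k$-Borel subgroup.

The proof of Theorem~\ref{main} in~\cite{U1} handles the two types separately. It starts from a finite group acting non-separably on the unipotent radical of a parabolic subgroup; for $G_2$ this goes back to~\cite[Sec.~7]{BMRT}, and for $E_6$ it is a group of order $72$. This group is conjugated and enlarged, and the parabolic overgroups of the result are determined through centralizer and commutator calculations. That the result is not $G$-cr is then deduced from the Borel--Tits theorem and from~\cite[Cor.~3.17]{BMR}. The later examples for $D_4$~\cite{U3,UD4} and $F_4$~\cite{BLU} follow the same method.

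We show that~(\ref{involution}) already suffices. We lift it to a $k$-point $u$ of the rank one Levi subgroup attached to the highest root $\alpha$, and adjoin to $u$ the semisimple group $M$ generated by the root subgroups orthogonal to $\alpha$. As $M$ contains the central torus of that Levi subgroup, the question of which $k$-parabolic subgroups contain $\langle M,u\rangle$ becomes a question about fixed points on $\mathbb{P}^1$. We retain one feature of Uchiyama's construction: our subgroup is $G$-ir over $k$, and over $\bar k$ it lies in a conjugate of the parabolic subgroup defined by $\alpha^\vee$. We need no centralizer calculation, no table of roots and no general theorem on complete reducibility.

The first connected nonabelian example was found in $F_4$ by Bannuscher, Litterick and Uchiyama~\cite{BLU}. A small addition to our argument gives the following.

\begin{thm}\label{general}
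Let $k$ be any nonperfect field of characteristic $2$, and let $G$ be a $k$-split simple group not of type $A_1$ or $A_2$. Then $G$ has a connected nonabelian $k$-subgroup that is $G$-cr over $k$ but not $G$-cr. Outside type $A_n$, it can be chosen $G$-ir over $k$.
\end{thm}

Section~2 fixes notation and lists the standard facts that we use. Theorem~\ref{main} is proved in Section~3, and Theorem~\ref{general} in Section~4.

\section{Preliminaries}
From now on $k$ is nonperfect of characteristic $2$. We fix $a\in k\setminus k^2$ and put $b:=\sqrt a\in\bar k$. The group $G$ is simple, of any isogeny type, and has a $k$-split maximal torus $T$. Such a torus always exists when $k=k_s$.

For a root $\zeta$, let $U_\zeta$ be the root subgroup and $G_\zeta:=\langle U_\zeta,U_{-\zeta}\rangle$. Let $\phi_\zeta:SL_2\to G_\zeta$ be a standard $k$-homomorphism, so that
\[
\epsilon_\zeta(x):=\phi_\zeta\begin{pmatrix}1&x\\0&1\end{pmatrix}
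\quad\text{and}\quad
\epsilon_{-\zeta}(x):=\phi_\zeta\begin{pmatrix}1&0\\x&1\end{pmatrix}
\]
parametrize $U_{\zeta}$ and $U_{-\zeta}$, and $\zeta^\vee(x)=\phi_\zeta(\operatorname{diag}(x,x^{-1}))$. Put $n_\zeta:=\phi_\zeta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in G(k)$. We use four textbook facts.

\begin{enumerate}[(A)]
\item The parabolic subgroups containing $T$ are the groups $P_\mu$, where $\mu$ is a cocharacter of $T$. We have $U_\zeta\leq P_\mu$ if and only if $\langle\zeta,\mu\rangle\geq0$, and $U_\zeta\leq R_u(P_\mu)$ if $\langle\zeta,\mu\rangle>0$. The group $L_\mu:=\langle T,U_\zeta\mid\langle\zeta,\mu\rangle=0\rangle$ is a $k$-Levi subgroup of $P_\mu$~\cite[Secs.~8.4, 15.1]{Springer}.

\item If a $k$-parabolic subgroup $P$ contains a $k$-torus $S$, then $P\cap C_G(S)$ is a parabolic subgroup of $C_G(S)$~\cite[Thm.~6.4.7]{Springer}. It is defined over $k$, being the centralizer of $S$ in $P$~\cite[Prop.~A.8.10(2)]{CGP}.

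\item Let $\alpha$ be a root and $S:=(\ker\alpha)^\circ$. Then $L:=C_G(S)=\langle T,G_\alpha\rangle$ is reductive of semisimple rank one. It acts on its flag variety $\mathbb{P}^1$, with $t\in T$ acting as $z\mapsto\alpha(t)z$ and $n_\alpha$ as $z\mapsto1/z$. The proper $k$-parabolic subgroups of $L$ are the stabilizers of the $k$-points of $\mathbb{P}^1$~\cite[Sec.~7.2]{Springer},~\cite[Thm.~20.9]{Borel}.

\item A subgroup generated by connected $k$-subgroups is a connected $k$-subgroup~\cite[Prop.~2.2]{Borel}.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}
Let $G$ be of type $E_6$ or $G_2$. Choose a set $\Sigma$ of simple roots, let $\alpha$ be the highest root, and take $S$ and $L$ as in (C). In both types $\alpha$ is a fundamental weight~\cite[Planches V, IX]{Bourbaki}. That is, for some $\gamma\in\Sigma$,
\[
\langle\alpha,\gamma^\vee\rangle=1,\qquad \langle\alpha,\beta^\vee\rangle=0\ \text{ for all }\beta\in\Sigma_0:=\Sigma\setminus\{\gamma\}.
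\]
Define
\[
M:=\langle G_\beta\mid\beta\in\Sigma_0\rangle,\qquad u:=\gamma^\vee(a)\,n_\alpha\in L(k),\qquad H:=\langle M,u\rangle.
\]
The group $M$ is a $k$-subgroup by (D), and it is nonabelian, of type $A_5$ or $A_1$. It contains $S$, because the coroots of $\Sigma_0$ generate a subtorus of codimension one in $T$ on which $\alpha$ is trivial. It also commutes with $G_\alpha$: for $\beta\in\Sigma_0$ and nonzero integers $i,j$, the vector $i\alpha+j\beta$ is longer than the long root $\alpha$, so it is not a root.

Since $\langle\alpha,2\gamma^\vee-\alpha^\vee\rangle=0$, the element $s:=(2\gamma^\vee-\alpha^\vee)(b)$ lies in $S\leq M$. We have
\begin{equation}\label{factor}
u=sw,\qquad\text{where } w:=\alpha^\vee(b)\,n_\alpha=\phi_\alpha\begin{pmatrix}0&b\\b^{-1}&0\end{pmatrix}.
\end{equation}
As $w^2=1$ and $w$ centralizes $M$, it follows that $H=M\cup wM=M\cup uM$. Thus $H$ is a nonabelian $k$-subgroup of $G$.

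\begin{prop}\label{irreducible}
The group $H$ is $G$-ir over $k$, and hence $G$-cr over $k$.
\end{prop}
\begin{proof}
Let $P$ be a $k$-parabolic subgroup containing $H$. Then $S\leq P$, so $P\cap L$ is a $k$-parabolic subgroup of $L$ by (B). It contains $u$, which acts on $\mathbb{P}^1$ as $z\mapsto a/z$ and therefore fixes no $k$-point. By (C), $L\leq P$.

In particular $T\leq P$, so $P=P_\mu$ for a cocharacter $\mu$ of $T$. For each $\zeta\in\{\alpha\}\cup\Sigma_0$, both $U_\zeta$ and $U_{-\zeta}$ lie in $P$, so $\langle\zeta,\mu\rangle=0$ by (A). These roots form a basis of the rational character space of $T$. Hence $\mu=0$ and $P=G$.
\end{proof}

\begin{prop}\label{notcr}
The group $H$ is not $G$-cr.
\end{prop}
\begin{proof}
In characteristic $2$,
\begin{equation}\label{identity}
\begin{pmatrix}0&b\\b^{-1}&0\end{pmatrix}
=\begin{pmatrix}1&0\\b^{-1}&1\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}
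\begin{pmatrix}1&0\\b^{-1}&1\end{pmatrix}^{-1}.
\end{equation}
So $v^{-1}wv=\epsilon_\alpha(b)$ for $v:=\epsilon_{-\alpha}(b^{-1})$. Since $v$ centralizes $M$, we get $v^{-1}Hv=\langle M,\epsilon_\alpha(b)\rangle$. By (A), this group lies in $P_{\alpha^\vee}$ and contains the nontrivial element $\epsilon_\alpha(b)$ of $R_u(P_{\alpha^\vee})$. It is therefore contained in no Levi subgroup of $P_{\alpha^\vee}$.
\end{proof}

Propositions~\ref{irreducible} and~\ref{notcr} together prove Theorem~\ref{main}.

\begin{rem}
Over $\bar k$, the group $H$ is simply $M\times\langle w\rangle$ with $w$ a long root element. The involution $w$ is not a $k$-point of $G$, but by~(\ref{factor}) the coset $wM$ contains one. This is why $H$ is defined over $k$ although its normal unipotent subgroup $\langle w\rangle$ is not.
\end{rem}

\section{Related results}
To obtain connected examples, we replace $\langle u\rangle$ by the image of McNinch's subgroup of $GL_2$.

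\begin{proof}[Proof of Theorem~\ref{general}]
We first choose roots $\alpha,\gamma$ with $\langle\alpha,\gamma^\vee\rangle=1$, and a nonempty set $\Sigma_0$ of roots $\beta$ orthogonal to $\alpha$ for which $G_\beta$ commutes with $G_\alpha$. We use the coordinates of~\cite[Planches I--IX]{Bourbaki}, and count $B_2$ as $C_2$ and $D_3$ as $A_3$.
\begin{itemize}
\item Outside types $A_n$ and $C_n$ the highest root is a fundamental weight, and we choose $\alpha,\gamma,\Sigma_0$ as in Section~3.
\item In type $A_n$ with $n\geq3$, take $\alpha=e_1-e_2$, $\gamma=e_1-e_3$ and $\Sigma_0=\{e_3-e_4\}$.
\item In type $C_n$ with $n\geq2$, take $\alpha=e_1-e_2$, $\gamma=2e_1$ and $\Sigma_0=\{e_1+e_2,2e_3,\dots,2e_n\}$. Here $G_{e_1+e_2}$ commutes with $G_\alpha$ because the relevant structure constants are $\pm2=0$.
\end{itemize}
Except in type $A_n$, the set $\{\alpha\}\cup\Sigma_0$ is a basis of the rational character space of $T$. Take $S$ and $L$ as in (C), and put $M:=\langle S,G_\beta\mid\beta\in\Sigma_0\rangle$. This group commutes with $G_\alpha$.

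Conjugation by $\gamma^\vee(x)$ sends $\epsilon_{\pm\alpha}(y)$ to $\epsilon_{\pm\alpha}(x^{\pm1}y)$, which matches the action of $\operatorname{diag}(x,1)$ on $SL_2$. So $\phi_\alpha$ extends to a $k$-homomorphism $\phi:GL_2\to L$ with $\phi(\operatorname{diag}(x,1))=\gamma^\vee(x)$. It maps the scalar $x$ to $(2\gamma^\vee-\alpha^\vee)(x)\in S$. Define
\[
J:=\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad
C:=\{xI+yJ\mid x,y\in\bar k\}\cap GL_2,\qquad
\widehat H:=\langle M,\phi(C)\rangle.
\]
By (D), $\widehat H$ is a connected $k$-subgroup. It is nonabelian and contains $\phi(J)=\gamma^\vee(a)n_\alpha=u$.

Let $P$ be a $k$-parabolic subgroup containing $\widehat H$. Then $P$ contains $S$, $u$ and $G_\beta$ for $\beta\in\Sigma_0$. As in the proof of Proposition~\ref{irreducible}, $P=P_\mu$ with $\langle\zeta,\mu\rangle=0$ for all $\zeta\in\{\alpha\}\cup\Sigma_0$. Hence $\widehat H\leq\langle L,M\rangle\leq L_\mu$, and $\widehat H$ is $G$-cr over $k$. Outside type $A_n$ we get $\mu=0$, so $\widehat H$ is $G$-ir over $k$.

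Finally, $b^{-1}J$ is the left-hand side of~(\ref{identity}). The conjugation in~(\ref{identity}) therefore carries $C$ to the group of scalar multiples of upper unitriangular matrices. With $v:=\epsilon_{-\alpha}(b^{-1})$, this gives $v^{-1}\widehat Hv=\langle M,U_\alpha\rangle$. This group lies in $P_{\alpha^\vee}$ and meets $R_u(P_{\alpha^\vee})$ nontrivially, so $\widehat H$ is not $G$-cr.
\end{proof}

\end{document}
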